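\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmaSect}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\Cab}{\overline{\mathscr{C}}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}[1]{\overline{#1}}
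\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{On the range of the Gel'fand-Calder\'on problem:\\ one measurement at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Abstract}
We characterize the Dirichlet-Neumann maps of Schr\"odinger operators in every dimension $n\geq2$, for potentials of any size. Fix a bounded, weakly closed family of potentials in $H^s(\R^n)$, $s>n/2$, supported in the closure of the domain. Let $\Lambda$ be a bounded linear operator on the boundary. Assume that each single pair $(f,\Lambda f)$ is the Cauchy data of a solution for some potential in the family, which may depend on $f$ in any way. We prove that one potential in the family then produces all the pairs. The same is true for conductivities.

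The proof has two parts. In the plane, Bukhgeim's solutions define a nonlinear transform which can be inverted by applying it again, and this builds the potential from $\Lambda$. In higher dimensions we prove a Liouville theorem for almost holomorphic functions of two null vectors.

\subsection{History and related work}
The problems of Gel'fand \cite{Gelfand} and Calder\'on \cite{Calderon} concern the map which takes a potential $q$, or a conductivity, to its Dirichlet-Neumann operator. One asks whether this map is injective, how stable its inverse is, how to compute the inverse, and what the range is.

Much is known about the first three questions. For $n\geq3$, Sylvester and Uhlmann \cite{SU} proved uniqueness, and Nachman \cite{N88} and Novikov \cite{No88} gave reconstructions. In the plane, conductivities were treated by Nachman \cite{N96} and by Astala and P\"aiv\"arinta \cite{AP}. General potentials required the quadratic phases of Bukhgeim \cite{Bukhgeim}. Bl{\aa}sten's thesis \cite{B}, which is our starting point, proves uniqueness and logarithmic stability for potentials with an arbitrarily small amount of smoothness. Uniqueness was then extended to $L^p$ for $p>2$ in \cite{BIY}, for $p>4/3$ in \cite{BTW}, and recently for $p>1$ by C\^arstea and Wang \cite{CW} and by Feizmohammadi \cite{F}. All these theorems assume that the data comes from a potential.

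The fourth question is one of existence, and less is known. The response matrices of circular planar resistor networks are characterized by the signs of their minors \cite{CGV,CIM}. Ingerman and Morrow \cite{IM} showed that the corresponding inequalities are necessary for planar conductivities. Radial coefficients can be studied with one-dimensional methods. See Sylvester \cite{Sy}, and the necessary conditions obtained through the Born approximation in \cite{DMMN,CMMS}. Henkin and Michel \cite{HM} considered surfaces without a potential. For scattering data, Beals and Coifman \cite{BC}, Nachman and Ablowitz \cite{NA} and Novikov and Henkin \cite{NH} found characterizations by a $\db$-equation in the complex frequency. The difficulty with large potentials is the set of exceptional frequencies, where that equation breaks down.

Our characterization is of another kind. In operator theory, a set of operators is called reflexive if it contains every operator which agrees with one of its members on each vector separately. See Larson \cite{Larson}. We prove that sets of Dirichlet-Neumann maps have this property. We have not found a statement of this form in the literature on inverse problems. Results on uniqueness from one or finitely many measurements, such as \cite{AS,Harrach}, deal with coefficients described by finitely many parameters, and with data known to be in the range.

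Several tools are borrowed. The cut-off argument in lemma \ref{cutoff} is adapted from \cite[Theorem 4.1.1]{B}. Averaging over the critical point of the phase is used in \cite{B,BIY,AFR}. We use an estimate of Nachman, Regev and Tataru \cite{NRT}. The symmetry in theorem \ref{transform} is a quadratic phase version of the classical symmetry of the Davey-Stewartson scattering transform, for which see \cite{NRT} and its references. The $\db$-equation of section \ref{cgoSection} is that of \cite{BC,NA,NH}, and Cauchy integrals over the conics used there appear in Novikov \cite{No05}. Feizmohammadi \cite{F} also uses a $\db$-equation only at large frequencies, to prove uniqueness.

\subsection{The main result and sketch of the proof}
All functions are complex valued. The \emph{Cauchy data} of a potential $q$ is
\[
C_q=\{(u_{|\p\Om},\p_\nu u_{|\p\Om})\mid u\in H^2(\Om),\ \Delta u+qu=0\}.
\]
If the Dirichlet problem is well-posed, then $C_q$ is the graph of the Dirichlet-Neumann map $\Lambda_q:H^{3/2}(\p\Om)\to H^{1/2}(\p\Om)$.

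\begin{theorem*}
Let $\Om\subset\R^n$, $n\geq2$, be a bounded smooth domain with $\R^n\setminus\ol\Om$ connected, and let $s>n/2$. Let $\Bs$ be a set of potentials supported in $\ol\Om$, bounded in $H^s(\R^n)$ and closed under uniform convergence. For a bounded linear operator $\Lambda:H^{3/2}(\p\Om)\to H^{1/2}(\p\Om)$ the following are equivalent.
\begin{enumerate}[(a)]
\item For every $f$ there is $V\in\Bs$ with $(f,\Lambda f)\in C_V$.
\item There is $q\in\Bs$ with a well-posed Dirichlet problem and $\Lambda=\Lambda_q$.
\end{enumerate}
\end{theorem*}

The set $\Bs$ need not be small, convex or finite dimensional, and $\Lambda$ is not assumed to be symmetric. Taking $\Bs$ to be a ball describes the whole range: $\Lambda$ comes from a potential in $H^s$ supported in $\ol\Om$ if and only if
\begin{equation}\label{supinf}
\sup_f\ \inf\{\norm{V}_{H^s}\mid \operatorname{supp}V\subset\ol\Om,\ (f,\Lambda f)\in C_V\}<\infty .
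\end{equation}
This number is then the norm of the potential.

A single pair says very little about $V$. For example, let $(f,g)$ be close to $(1,0)$ in $C^m$ with $m$ large. Extend it to a function $u$ close to $1$ whose Laplacian vanishes to high order on $\p\Om$. Then $V=-\Delta u/u$ is small in $H^s$ and $(f,g)\in C_V$. So for a fixed $f$, condition (a) need not impose any equation on $\Lambda f$. The theorem says that linearity and one uniform bound imply all the equations satisfied by Dirichlet-Neumann maps.

The proof starts in the same way in all dimensions. The boundary values of an exponentially growing solution solve a Fredholm equation, which makes sense for any $\Lambda$. By (a), each solution of that equation belongs to a true potential, so it obeys the usual estimates. The potential changes with the frequency, but the estimates do not. Linearity of $\Lambda$ lets us differentiate with respect to the frequency, and this gives a $\db$-equation in which no potential appears.

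In the plane we use the phase $i\tau(z-w)^2$. The $\db$-equation in $w$ has the same form as the equation in $z$, with new coefficients $T_1,T_2$ computed from $\Lambda$. For large $\tau$ it can be solved for almost every $z\in\C$, including the points inside the domain. This continues the solutions to the interior and produces a potential $q\in L^2$. A phase with many critical points then shows that $q$ agrees with a member of $\Bs$ on any finite set, so $q\in\Bs$.

If $n\geq3$ we choose $q\in\Bs$ first, by applying (a) to a sum of many exponential solutions. We then pair the solutions of $\Lambda$ with those of $q$ by Green's formula. The result is a function $B(\zeta_1,\zeta_2)$ of two large null vectors. It is almost holomorphic, and it tends to zero at the ends of the conics $\zeta_1+\zeta_2=\text{const}$. Some conics pass through the small frequencies, where $B$ is not defined. Theorem \ref{liouville} goes around them and gives $B=0$.

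\section{Function spaces and fundamental solutions}

\subsection{Potentials and boundary values}
From now on $\Om$, $s$ and $\Bs\neq\emptyset$ are as in the main theorem. The elements of $\Bs$ are uniformly H\"older continuous, so $\Bs$ is compact in the uniform norm. Potentials and source terms on $\Om$ are extended by zero. The product $a\cdot b$ of complex vectors is bilinear, and $\abs a$ is the Hermitian length.

Write $X=H^{3/2}(\p\Om)\times H^{1/2}(\p\Om)$. The map $u\mapsto(u_{|\p\Om},\p_\nu u_{|\p\Om})$ takes $H^2(\Om)$ onto $X$. It has kernel $H^2_0(\Om)$ and a bounded right inverse. If $u,u'$ have the data $c=(f,g)$ and $c'=(f',g')$, we put
\[
[c,c']=\int_{\p\Om}(gf'-fg')\,d\sigma=\int_\Om(u'\Delta u-u\Delta u')\,dx .
\]
A function written inside this bracket stands for its data. For solutions with potentials $V$ and $q$ we get Alessandrini's identity
\begin{equation}\label{aless}
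[c,c']=\int_\Om(q-V)uu'\,dx,\qquad c\in C_V,\ c'\in C_q .
\end{equation}

\subsection{The Cauchy operator}
In the plane let $\Ca a=\frac1{\pi z}*a$ and $\Cab a=\frac1{\pi\ol z}*a$. We state the facts we need for $\Ca$, and those for $\Cab$ follow by conjugation. The operator $\Ca$ is bounded $L^{4/3}(\C)\to L^4(\C)$, and $\nabla\Ca$ is bounded on $L^p(\C)$ for $1<p<\infty$. We have $\int a\,\Ca b=-\int b\,\Ca a$ for $a,b\in L^{4/3}$. If $m\in L^4$ and $\db m\in L^{4/3}$, then $m=\Ca\db m$ by Liouville's theorem.

Let $e_k(z)=e^{i(kz+\ol{kz})}$ and $\widehat a(k)=\frac i\pi\int e_{-k}a$, and let $\mathcal M$ be the Hardy-Littlewood maximal operator. By \cite[Corollary 2.2]{NRT},
\[
\norm{\Ca(e_{-k}a)}_{L^4}\leq C\norm a_{L^2}^{1/2}\big(\mathcal M\widehat a(k)\big)^{1/2}.
\]
Integrating the fourth power over $k$ gives
\begin{equation}\label{nrt}
\norm{\Ca(e_{-k}a)}_{L^4(\C_z\times\C_k)}\leq C\norm a_{L^2(\C)} .
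\end{equation}
If $a\in L^2$ is not compactly supported, we define $\Ca(e_{-k}a)$ by continuity from this estimate.

Let $\D$ be the unit disc and $\chi$ its characteristic function. On $\p\D$, let $P_+$ keep the Fourier modes $e^{il\theta}$ with $l\geq0$, and let $P_-$ keep those with $l\leq0$. We extend $P_+f$ holomorphically and $P_-f$ antiholomorphically to $\D$. For $m\in W^{1,4/3}(\D)\subset L^4(\D)$ the Cauchy-Pompeiu formula reads
\begin{equation}\label{pompeiu}
m=P_+(m_{|\p\D})+\Ca(\chi\db m)\quad\text{in }\D .
\end{equation}
The last term is holomorphic outside $\ol\D$ and vanishes at infinity. Every $a\in H^1(\D)$ equals $\db m$ for some $m\in H^2(\D)$, so \eqref{pompeiu} shows that $\Ca(\chi a)\in H^2(\D)$.

\subsection{Faddeev's fundamental solution}
Let $n\geq3$. Write $\Ns=\{\zeta\in\C^n\mid\zeta\cdot\zeta=0\}$, $\Ns_\rho=\{\zeta\in\Ns\mid\abs\zeta\geq\rho\}$ and $e_\zeta(x)=e^{\zeta\cdot x}$. For $y\in\R^n\setminus\{0\}$ the set $\Sigma_y=\{\zeta\in\Ns\mid\Re\zeta=y\}$ is a sphere of dimension $n-2$, on which $\abs\zeta=\sqrt2\abs y$. Put
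\[
G_y(x)=(2\pi)^{-n}\int_{\R^n}\frac{e^{(y+ik)\cdot x}}{(y+ik)\cdot(y+ik)}\,dk .
\]
Then $\Delta G_y=\delta$, so convolution with $G_y$ maps $L^2(\Om)$ to $H^2(\Om)$. For $\zeta\in\Sigma_y$ let $g_\zeta=e_{-\zeta}G_y$. The basic estimate of \cite{SU} implies
\begin{equation}\label{su}
\norm{\eta\,g_\zeta*(\eta a)}_{H^t}\leq C_{\eta,t}\abs\zeta^{-1}\norm a_{H^t},\qquad\abs\zeta\geq1,\ t\geq0,\ \eta\in C_0^\infty(\R^n).
\end{equation}
The case $t>0$ follows from $t=0$ by differentiation and interpolation.

\begin{lemma}\label{dG}
The difference $G_y-G_{y'}$ is smooth in $(x,y)$, and
\[
\p_{y_j}G_y=c_n\abs y^{-2}\int_{\Sigma_y}\ol{\zeta_j}\,e_\zeta\,d\sigma(\zeta),\qquad c_n=\pi(2\pi)^{-n}.
\]
\end{lemma}
\begin{proof}
Test $G_y$ against $\phi\in C_0^\infty$. The numerator becomes $\int\phi e_\zeta$ with $\zeta=y+ik$, which is entire and decays rapidly in $k$. The resulting integral is continuous in $y$. Away from the origin,
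\[
(\p_{y_j}+i\p_{k_j})\frac1{\zeta\cdot\zeta}=4\pi\ol{\zeta_j}\,\delta(\abs y^2-\abs k^2)\,\delta(2y\cdot k).
\]
Integration in $k$ removes the $k_j$-derivative and turns the product of deltas into $d\sigma/(4\abs y^2)$. This gives the formula, whose right-hand side is smooth in $(x,y)$.
\end{proof}

\section{Using the stationary phase method}

\subsection{The main term}
In this section and the next one, $n=2$ and $\tau\geq1$. To a holomorphic polynomial $\Phi$ we attach
\[
\varphi=i\tau\Phi,\qquad E=e^{\varphi-\ol\varphi}=e^{2i\tau\Re\Phi}.
\]
We use two families of phases. The \emph{quadratic phases} are $\Phi=(z-w)^2$, $w\in\C$. For these, let
\[
F^\pm_\tau a(w)=\frac{2\tau}\pi\int_\C E^{\pm1}a\,dm(z).
\]
These operators are Fourier multipliers with symbols $\exp(\mp i(\xi^2+\ol\xi^2)/(16\tau))$, see \cite[Lemma 7.2]{B}. Hence they are unitary on $L^2$ and tend strongly to the identity as $\tau\to\infty$.

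The \emph{Morse phases} are $\Phi=\Phi_0-kz$, $k\in U$. Here $P=\Phi_0'$ is a monic polynomial of degree $N$, and $U$ is an open disc such that for $k\in\ol U$ the roots $w_1(k),\dots,w_N(k)$ of $P-k$ are simple and lie in $\D$. For these, let
\[
S_\tau a(k)=\frac\tau\pi\int_\C Ea\,dm-\sum_{j=1}^N\frac{E(w_j)a(w_j)}{\abs{P'(w_j)}} .
\]

\begin{lemma}\label{mainTerm}
There is $\alpha>0$ such that, for $a\in H^s(\C)$ supported in $\ol\D$,
\[
\abs{F_\tau^\pm a(w)}\leq C(1+\abs w)^{-s}\norm a_{H^s},\qquad\sup_U\abs{S_\tau a}\leq C\tau^{-\alpha}\norm a_{H^s}.
\]
If only $a\in L^2(\D)$, then $S_\tau a\to0$ in $L^2(U)$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
Let $\phi$ be real, with $\abs{\nabla\phi}\geq c$ on the support of a test function $\eta$. Integration by parts and interpolation give
\begin{equation}\label{nonstat}
\Big|\int e^{it\phi}\eta a\,dm\Big|\leq Ct^{-s}\norm a_{H^s},\qquad t\geq1,
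\end{equation}
where $C$ depends on $c$, $\eta$ and finitely many derivatives of $\phi$. With $t=\tau\abs w$ this proves the first estimate for $\abs w\geq2$, because $s>1$. For any $w$ and $0<\alpha<\min(1,(s-1)/2)$, the formula for the symbol gives
\begin{equation}\label{pointStat}
\abs{F^\pm_\tau a(w)-a(w)}\leq C\tau^{-\alpha}\norm a_{H^s}.
\end{equation}
This covers $\abs w\leq2$.

For $S_\tau$ use a partition of unity. Away from the points $w_j$ apply \eqref{nonstat}. Near $w_j$ choose a holomorphic coordinate $z'$ with $\Phi=\Phi(w_j)+z'^2$ and apply \eqref{pointStat}. The Jacobian at $z'=0$ is $2/\abs{P'(w_j)}$.

Finally, $S_\tau:L^2(\D)\to L^2(U)$ is bounded uniformly in $\tau$. Use Plancherel's theorem for the integral, and the change of variables $k=P(w_j)$ for the sum. The last claim follows by density.
\end{proof}

\subsection{Estimating the error term}
For a phase in either family, let
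\[
\beta_a=\max\big(\norm{\Ca(Ea)}_{L^4},\norm{\Ca(\ol Ea)}_{L^4},\norm{\Cab(Ea)}_{L^4},\norm{\Cab(\ol Ea)}_{L^4}\big).
\]
This is a function of $\tau$ and of $w$ or $k$.

\begin{lemma}\label{errorTerm}
Let $a\in H^1\cap L^\infty$ be supported in a fixed disc, with $\norm a_{H^1}+\norm a_{L^\infty}\leq1$. Then, for the quadratic and the Morse phases respectively,
\[
\beta_a(w)\leq C\tau^{-3/4}(1+\abs w)^{-3/4},\qquad\beta_a(k)\leq C\tau^{-3/4}.
\]
For any $a\in L^2(\C)$, the norm of $\beta_a$ in $L^4(\C)$, respectively in $L^4(U)$, is at most $C\tau^{-1/2}\norm a_{L^2}$, and it is $o(\tau^{-1/2})$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
The first two bounds follow from lemma \ref{cutoff}. In the quadratic case apply it to $\Phi/(1+\abs w)$ and $\tau(1+\abs w)$. Take $Z=\{w\}$ if $w$ is near the disc and $Z=\{0\}$ otherwise.

Up to a factor of modulus one which is constant in $z$, $E$ is the product of $e_{-2\tau w}$ or $e_{-\tau k}$ and a unimodular function independent of $w$ or $k$. So the bound $C\tau^{-1/2}\norm a_{L^2}$ is a rescaling of \eqref{nrt}. For test functions the norm is $O(\tau^{-3/4})$ by the first part, and density gives the last claim.
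\end{proof}

\section{Bukhgeim type solutions}

\subsection{A Carleman estimate}
For $Q=(p,r)\in L^2(\C)^2$ consider the system
\begin{equation}\label{dirac}
\db u_1=pu_2,\qquad\p u_2=ru_1 .
\end{equation}
In $\D$, the Schr\"odinger equation with potential $q$ corresponds to $(u_1,u_2)=(u,\db u)$ and $Q_q=(\chi,-q/4)$. The \emph{amplitude} $m=(e^{-\varphi}u_1,e^{-\ol\varphi}u_2)$ of a solution satisfies
\begin{equation}\label{amplitude}
\db m_1=\ol Ep\,m_2,\qquad\p m_2=Er\,m_1 .
\end{equation}
Define the bounded operator $Km=(\Ca(\ol Ep\,m_2),\Cab(Er\,m_1))$ on $L^4(\C)^2$. If $I-K$ is invertible, then \eqref{amplitude} has no nonzero solution in $L^4(\C)^2$.

\begin{lemma}\label{carleman}
Let $E_j$ be unimodular functions tending weak-$*$ to zero in $L^\infty$. Let $Q_j=(p_j,r_j)$ be bounded in $L^2$, and assume that one of the sequences $p_j$, $r_j$ converges in $L^2$. Then the corresponding operators $I-K_j$ are invertible for large $j$, and the inverses have a bound depending only on $\sup\norm{Q_j}_{L^2}$.
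\end{lemma}
\begin{proof}
By symmetry let $p_j\to p$. We claim that $\Ca\ol{E_j}p_j\Cab:L^{4/3}\to L^4$ tends to zero in norm. Its norm is at most $C\norm{p_j}_{L^2}$, so we may replace $p_j$ by a fixed bounded function supported in a disc $D$. The operator $\Cab:L^{4/3}(\C)\to L^2(D)$ is compact by Rellich's theorem, and $\Ca:L^2(D)\to L^4(\C)$ is compact by duality. The multiplication operator between them tends to zero in the weak operator topology. This proves the claim.

Put $A=\Ca\ol{E_j}p_j$ and $A'=\Cab E_jr_j$. Then $\norm{AA'}\leq\frac12$ for large $j$. We have $K_j^2=\diag(AA',A'A)$ and $(A'A)^{l+1}=A'(AA')^lA$. So the Neumann series of $K_j$ converges, with the stated bound.
\end{proof}

\begin{definition}
We call $Q$ \emph{$\tau$-regular with bound $L$} if $\norm{(I-K)^{-1}}\leq L$ for all the quadratic phases with this $\tau$.
\end{definition}

\begin{remark}\label{regular}
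For quadratic phases, $\abs{\int Ea}\leq C_a/\tau$ for every test function $a$, uniformly in $w$. Hence lemma \ref{carleman} applies to any sequence $(\tau_j,w_j)$ with $\tau_j\to\infty$. It follows that for large $\tau$ the following are $\tau$-regular, with bounds independent of $\tau$: any fixed $Q$; all $Q_V$ with $V\in\Bs\cup\{0\}$, uniformly in $V$; and $Q^\tau$, if the family $Q^\tau$ is bounded in $L^2$ and one component converges as $\tau\to\infty$.
\end{remark}

\subsection{Oscillating solutions and their transform}
Let $Q$ be $\tau$-regular with bound $L$. Define a matrix $M(z,w)$ by its columns:
\begin{equation}\label{Mdef}
\begin{split}
M_{\cdot1}&=(1,0)+(I-K)^{-1}(0,\Cab(Er)),\\
M_{\cdot2}&=(0,1)+(I-K)^{-1}(\Ca(\ol Ep),0).
\end{split}
\end{equation}
Put $\Psi=\diag(e^\varphi,e^{\ol\varphi})M$, and
\begin{equation}\label{Tdef}
\begin{split}
T_1(w)&=F_\tau^-p(w)-\frac{2\tau}\pi\int\Cab(\ol Ep)\,Er\,M_{12}\,dm(z),\\
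T_2(w)&=F_\tau^+r(w)-\frac{2\tau}\pi\int\Ca(Er)\,\ol Ep\,M_{21}\,dm(z).
\end{split}
\end{equation}
These are defined for almost every $w$, and for every $w$ if $Q$ has compact support. H\"older's inequality gives
\begin{equation}\label{pointwise}
\begin{aligned}
\norm{M_{\cdot1}-(1,0)}_{L^4}&\leq L\beta_r,&\abs{T_2-F^+_\tau r}&\leq L\tau\norm p_{L^2}\beta_r^2,\\
\norm{M_{\cdot2}-(0,1)}_{L^4}&\leq L\beta_p,&\abs{T_1-F^-_\tau p}&\leq L\tau\norm r_{L^2}\beta_p^2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{transform}
If $Q$ is $\tau$-regular, then $M-I\in L^4(\C^2)$ and $Q^*=(iT_2,-iT_1)\in L^2(\C)^2$. In the sense of distributions on $\C^2$, the columns of $\Psi$ solve \eqref{dirac} in $z$ with coefficients $Q$, and the rows solve it in $w$ with coefficients $Q^*$:
\begin{equation}\label{dual}
\db_w\Psi_{\cdot1}=iT_2\Psi_{\cdot2},\qquad\p_w\Psi_{\cdot2}=-iT_1\Psi_{\cdot1}.
\end{equation}
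For fixed $Q$ we have $(T_1,T_2)\to Q$ in $L^2$ as $\tau\to\infty$.
\end{theorem}
\begin{proof}
The integrability and the limit follow from \eqref{pointwise}, lemma \ref{errorTerm} and remark \ref{regular}. The $\tau$-regular pairs form an open set in $L^2$. On this set $M-I\in L^4(\C^2)$ and $T_j\in L^2(\C)$ depend continuously on $Q$, by \eqref{Mdef}, \eqref{Tdef}, \eqref{nrt} and the resolvent identity. So it is enough to prove the equations for compactly supported $Q$.

In that case $M-I$ is a smooth function of $w$ with values in $L^4$, and the equation in $z$ is immediate. Moving the Cauchy operator to the other factor in \eqref{Tdef} gives
\begin{equation}\label{Tcompact}
T_1=\frac{2\tau}\pi\int\ol EpM_{22}=2\tau\lim_{z\to\infty}zM_{12},\qquad
T_2=\frac{2\tau}\pi\int ErM_{11}=2\tau\lim_{z\to\infty}\ol zM_{21}.
\end{equation}
The system \eqref{dirac} does not contain $w$, so $\db_w\Psi_{\cdot1}$ solves it too. Its amplitude is
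\begin{equation}\label{dbAmplitude}
\big(\db_wM_{11},\ \db_wM_{21}+2i\tau(\ol z-\ol w)M_{21}\big),
\end{equation}
which lies in $(0,iT_2)+L^4$. Hence $\db_w\Psi_{\cdot1}-iT_2\Psi_{\cdot2}$ has its amplitude in $L^4$, and it vanishes. In the same way the amplitude of $\p_w\Psi_{\cdot2}$ lies in $(-iT_1,0)+L^4$, which gives the second equation.
\end{proof}

\subsection{Boundary values}
Let $\Om=\D$. We identify $(f,g)\in X$ with $(f,\frac z2(g+i\p_\theta f))$, the trace of $(u,\db u)$. This is an automorphism of $X$. If $Q$ vanishes outside $\D$, let $\mathcal C(Q)$ be the set of those $c\in X$ which are traces of solutions of \eqref{dirac} in $W^{1,4/3}(\D)^2$. For any of our phases and $c=(u_1,u_2)$, put
\[
\Pi c=\big(P_+(e^{-\varphi}u_1),P_-(e^{-\ol\varphi}u_2)\big)\in Y=P_+H^{3/2}(\p\D)\times P_-H^{1/2}(\p\D).
\]
We regard $Y$ as a subspace of $H^2(\D)\times H^1(\D)$. It is compactly embedded in $L^4(\D)^2$.

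\begin{lemma}\label{planeBoundary}
Let $Q\in L^2$ vanish outside $\D$, and let $\norm{(I-K)^{-1}}\leq L$ for the given phase.
\begin{enumerate}[(a)]
\item If $c\in\mathcal C(Q)$ is the trace of a solution with amplitude $m$, then $m=\Pi c+Km$ in $\D$ and $\norm m_{L^4(\D)}\leq L\norm{\Pi c}_{L^4(\D)}$. The space $\mathcal C(Q)$ is closed in $X$, and $\Pi$ is injective on it.
\item If $Q=Q_q$ with $q\in L^2(\D)$, then $\mathcal C(Q)=C_q$ and $\Pi C_q=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation is \eqref{pompeiu}. Extend $m$ by $Km$ outside the disc. Then $(I-K)m=\chi\Pi c$ in $\C$, which gives the estimate and the injectivity. The equation also gives $\norm m_{W^{1,4/3}(\D)}\leq C\norm c_X$, so $\mathcal C(Q)$ is closed.

For (b), let $h\in Y$ and solve $(I-K)m=\chi h$. Since $m_2\in L^4$, the function $m_1$ is bounded in $\D$. Then $qm_1\in L^2$, so $m_2\in H^1(\D)$, and hence $m_1\in H^2(\D)$. Thus $u=e^\varphi m_1$ has data $c\in C_q$, and $\Pi c=h$. Finally $C_q\subset\mathcal C(Q)$, and injectivity makes the two spaces equal.
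\end{proof}

\begin{remark}\label{columns}
Suppose that the phase is quadratic and $\Pi c$ is $(1,0)$ or $(0,1)$. Then $m$ is the corresponding column of $M(\cdot,w)$. Outside $\D$ the entries of that column are bounded and holomorphic or antiholomorphic, so they are determined by $c$. By \eqref{Tcompact}, so is $T_2(w)$ in the first case and $T_1(w)$ in the second.
\end{remark}

\section{Complex geometric optics solutions}\label{cgoSection}

\subsection{Boundary values and the $\db$-equation}
In this section $n\geq3$. Let $\Hs$ be the space of harmonic functions in $H^2(\Om)$. For $c\in X$ choose any $u\in H^2(\Om)$ with data $c$, and put
\[
\Pi_yc=(u-G_y*\Delta u)_{|\Om}\in\Hs ,
\]
where $\Delta u$ is extended by zero. The choice of $u$ does not matter, because $G_y*\Delta u=u$ for $u\in H^2_0(\Om)$.

\begin{lemma}\label{cgo}
There is $\rho_0$ such that the following holds for $\abs y>\rho_0/2$ and $V\in\Bs\cup\{0\}$. The space $C_V$ is closed and $\Pi_y:C_V\to\Hs$ is an isomorphism. A solution $u$ with data $c\in C_V$ satisfies $\norm u_{L^2}\leq C_y\norm{\Pi_yc}_{L^2}$. If $\Pi_yc=e_\zeta$ with $\zeta\in\Sigma_y$, then $u=e_\zeta\mu$, where
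\[
\norm{\mu-1}_{L^\infty(\Om)}\leq C/\abs\zeta,\qquad\norm{V\mu}_{H^s(\R^n)}\leq C .
\]
The constants do not depend on $V$.
\end{lemma}
\begin{proof}
A function $u\in H^2(\Om)$ is a solution with $\Pi_yc=h$ if and only if $u+G_y*(Vu)=h$. By \eqref{su}, this equation is solved by a Neumann series in $L^2(\Om)$ with the weight $e^{-y\cdot x}$, and the solution lies in $H^2(\Om)$. If $h=e_\zeta$, then $a=V\mu$ solves $a=V-Vg_\zeta*a$. The series for $a$ converges in $H^s$ by \eqref{su}, since $H^s$ is an algebra. Lastly $\mu-1=-g_\zeta*a$ and $H^s\subset L^\infty$.
\end{proof}

\begin{lemma}\label{dbarLemma}
Let $W\subset X$ be a closed subspace contained in $\bigcup_{V\in\Bs}C_V$. Assume that $\Pi_y:W\to\Hs$ is an isomorphism for $\abs y>\rho_0/2$, and call its inverse $R_y$. Put $\psi(\zeta)=R_{\Re\zeta}e_\zeta$.
\begin{enumerate}[(a)]
\item For every $\ell\in X^*$ and every holomorphic curve $\zeta(\lambda)$ in $\Ns_{\rho_0}$,
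\[
\abs{\db_\lambda\,\ell(\psi(\zeta))}\leq K_0\frac{\abs{\zeta'}}{\abs\zeta^2}\,\sup_{\eta\in\Sigma_{\Re\zeta}}\abs{\ell(\psi(\eta))},
\]
where $K_0$ depends only on $\Om$, $s$ and $\Bs$.
\item For every $\rho\geq\rho_0$ the vectors $\psi(\zeta)$, $\zeta\in\Ns_\rho$, span a dense subspace of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By lemma \ref{dG}, $\Pi_y$ and hence $R_y$ are smooth in $y$. Differentiating $\Pi_yR_y=I$ gives
\begin{equation}\label{dR}
\p_{y_j}R_yh=c_n\abs y^{-2}\int_{\Sigma_y}\ol{\eta_j}\,[R_yh,e_{-\eta}]\,\psi(\eta)\,d\sigma(\eta).
\end{equation}
Along the curve, $e_\zeta$ is holomorphic, $\db_\lambda y=\ol{\zeta'}/2$ and $\zeta'\cdot\zeta=0$. Therefore
\[
\db_\lambda\psi(\zeta)=\frac{c_n}{2\abs y^2}\int_{\Sigma_y}\ol{\zeta'\cdot(\eta-\zeta)}\,[\psi(\zeta),e_{-\eta}]\,\psi(\eta)\,d\sigma(\eta).
\]
For the given $\zeta$, take $V\in\Bs$ with $\psi(\zeta)\in C_V$. Then $[\psi(\zeta),e_{-\eta}]=-\int V\mu\,e^{-ik\cdot x}dx$, where $ik=\eta-\zeta$ and $k$ is real. Lemmas \ref{cgo} and \ref{sphere} give (a).

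Suppose that $\ell$ vanishes on $\psi(\Ns_\rho)$. By \eqref{dR}, $\ell\circ R_y$ is independent of $y$ in the connected set $\abs y\geq\rho/\sqrt2$. So this functional on $\Hs$ vanishes on $e_\zeta$ for all $\zeta\in\Ns_\rho$. It is zero by lemma \ref{runge}, and (b) follows.
\end{proof}

\subsection{A Liouville theorem}
We always write $\xi=\zeta_1+\zeta_2$ for a pair of null vectors.

\begin{theorem}\label{liouville}
Let $n\geq3$ and $K_0>0$, and let $\rho$ be large enough in terms of $n$ and $K_0$. Let $B$ be a $C^1$ function on $\Ns_\rho\times\Ns_\rho$, and put $N(y)=\sup\{\abs{B(\zeta_1,\zeta_2)}\mid\Re\xi=y\}$. Assume the following.
\begin{enumerate}[(i)]
\item $N(y)\leq Ce^{C\abs y}$ for some $C$.
\item Along every holomorphic curve in $\Ns_\rho\times\Ns_\rho$,
\[
\abs{\db_\lambda B}\leq K_0\Big(\frac{\abs{\zeta_1'}}{\abs{\zeta_1}^2}+\frac{\abs{\zeta_2'}}{\abs{\zeta_2}^2}\Big)N(\Re\xi).
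\]
\item There is a sequence $t_j\to\infty$ such that $B(\zeta^j,\xi-\zeta^j)\to0$ whenever $\xi\in\C^n$ is fixed, $\zeta^j$ and $\xi-\zeta^j$ are null, and $\zeta^j/t_j$ stays in a compact subset of $\Ns\setminus\{0\}$.
\end{enumerate}
Then $B=0$.
\end{theorem}
\begin{proof}
Let $A=3/b_n$, with $b_n\leq1$ from lemma \ref{curves}, and suppose that $B\neq0$. We first remove the growth by touching $\log N$ from above with a flat paraboloid. Choose $\epsilon>0$ with $e^{\epsilon(8A\rho)^2}\leq1.1$. By (i), $S=\sup N(y)e^{-\epsilon\abs y^2}$ is finite. Take a pair at which $\abs Be^{-\epsilon\abs{\Re\xi}^2}\geq0.9S$, and let $y_0$ be its value of $\Re\xi$. Replace $B$ by
\[
S^{-1}e^{\epsilon\abs{y_0}^2-2\epsilon y_0\cdot\xi}B .
\]
The new factor is holomorphic and its modulus depends only on $\Re\xi$. So (ii) and (iii) still hold. Now $\abs B\geq0.9$ at the chosen pair, and $N(y)\leq e^{\epsilon\abs{y-y_0}^2}$. All pairs used below have $\abs{\Re\xi-y_0}\leq8A\rho$, so $N\leq1.1$ at them.

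We use the discs and conics of lemma \ref{curves}. Let $D$ be a bounded open set of parameters of such a curve, with $\ol D$ mapped into $\Ns_\rho\times\Ns_\rho$. By (ii) and lemma \ref{length}, the Cauchy transform of $\chi_D\db_\lambda B$ is bounded by $\delta=C_nK_0/\rho$. Thus $B$ is within $\delta$ of a function holomorphic in $D$ and continuous in $\ol D$. The maximum principle and the mean value inequality therefore hold for $\abs B$ up to an error $2\delta$. We take $\rho\geq1$ so large that $\delta\leq1/50$.

\emph{Step 1.} If $\abs{\zeta_1}<A\rho$, move $\zeta_1$ along the disc \eqref{disc}, with the radius at which $\abs{\zeta_1(\lambda)}=A\rho$. Do the same for $\zeta_2$. The maximum principle gives a pair with $\abs{\zeta_1},\abs{\zeta_2}\geq A\rho$ and $\abs B\geq0.9-4\delta$. So far $\xi$ has moved by at most $4A\rho$.

\emph{Step 2.} We find a pair with $\min(\abs{\zeta_1},\abs{\zeta_2})=A\rho$ and $\abs B\geq0.9-7\delta$. If the minimum is larger than $A\rho$, move the pair by less than $1$ so that $\zeta_1\cdot\zeta_2\neq0$, losing at most $\delta$. Take the conic \eqref{conic} through it, on which $\xi$ is constant, and let
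\[
D=\{t_j^{-1}<\abs\lambda<t_j,\ \min(\abs{\zeta_1(\lambda)},\abs{\zeta_2(\lambda)})>A\rho\}.
\]
There is a point of $\p D$ with $\abs B\geq0.9-7\delta$. By (iii), for large $j$ it is on neither of the circles $\abs\lambda=t_j^{\pm1}$. So it is the required pair.

\emph{Step 3.} Say $\abs{\zeta_2}=A\rho\leq\abs{\zeta_1}$. The other case is symmetric. Move $\zeta_2$ along the disc \eqref{disc} with $\abs\lambda\leq1$, chosen as in lemma \ref{curves}(b). This moves $\xi$ by at most $3A\rho$. On half of the unit circle we have
\[
\frac{\abs{\zeta_1\cdot\zeta_2(\lambda)}}{\abs{\zeta_1+\zeta_2(\lambda)}}\geq\frac{b_n\abs{\zeta_1}A\rho}{3\abs{\zeta_1}}=\rho .
\]
The conic through such a pair lies entirely in $\Ns_\rho\times\Ns_\rho$, by lemma \ref{curves}(c). The maximum principle on the annuli $t_j^{-1}<\abs\lambda<t_j$ and (iii) give $\abs B\leq2\delta$ at the pair. On the other half of the circle $\abs B\leq1.1$. The mean value inequality now gives
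\[
0.9-7\delta\leq\tfrac12(1.1+2\delta)+2\delta,
\]
which is false for $\delta\leq1/50$.
\end{proof}

\section{The problem setting}

\subsection{Consistent operators}
\begin{definition}
A potential $V$ \emph{explains} $c\in X$ if $c\in C_V$. A bounded linear operator $\Lambda:H^{3/2}(\p\Om)\to H^{1/2}(\p\Om)$ is \emph{consistent with $\Bs$} if every element of its graph $\Gamma\subset X$ is explained by some $V\in\Bs$.
\end{definition}

\begin{lemma}\label{fredholm}
Let $\Lambda$ be consistent with $\Bs$. Let $Y$ be a Banach space compactly embedded in a Banach space $Y'$. Let $\Pi:X\to Y$ be bounded and map $C_0$ bijectively onto $Y$. Assume that $\norm u_{L^2}\leq C\norm{\Pi c}_{Y'}$ whenever $u\in H^2(\Om)$ has data $c$ and solves the equation for some $V\in\Bs$. Then $\Pi:\Gamma\to Y$ is an isomorphism.
\end{lemma}
\begin{proof}
Given $f$, let $u$ be a solution with data $(f,\Lambda f)$ for some $V\in\Bs$. The estimate shows that $\Pi$ is injective on $\Gamma$. Compare $u$ with the harmonic extension of $f$. Elliptic regularity gives
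\[
\norm{(\Lambda-\Lambda_0)f}_{H^{1/2}}\leq C\norm{Vu}_{L^2}\leq C\norm{\Pi(f,\Lambda f)}_{Y'} .
\]
The map $f\mapsto\Pi(f,\Lambda f)$ is compact into $Y'$, so $\Lambda-\Lambda_0$ is compact. Hence $f\mapsto\Pi(f,\Lambda f)\in Y$ is an injective compact perturbation of the isomorphism $f\mapsto\Pi(f,\Lambda_0f)$.
\end{proof}

\begin{lemma}\label{orthogonal}
If $q\in\Bs$ and $[\Gamma,C_q]=0$, then the Dirichlet problem for $q$ is well-posed and $\Lambda=\Lambda_q$.
\end{lemma}
\begin{proof}
If $(0,g')\in C_q$, then $\int fg'=0$ for all $f$, so $g'=0$. By unique continuation the Dirichlet problem has no kernel, and it is well-posed by the Fredholm alternative. Now $\int(\Lambda f)f'=\int f\Lambda_qf'=\int(\Lambda_qf)f'$ for all $f$ and $f'$.
\end{proof}

\subsection{Finding the potential in two dimensions}
\begin{theorem}\label{planeExistence}
Let $\Om=\D$ and let $\Lambda$ be consistent with $\Bs$. Then $\Gamma=C_q$ for some $q\in L^2(\D)$.
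\end{theorem}
\begin{proof}
Use the quadratic phases with $\tau$ large. By remark \ref{regular} and lemmas \ref{planeBoundary} and \ref{fredholm}, $\Pi:\Gamma\to Y$ is an isomorphism for every $w$. Let $c_1(w),c_2(w)\in\Gamma$ be the inverse images of $(1,0)$ and $(0,1)$. They are smooth in $w$.

Write the matrix with columns $c_1,c_2$ as $\Psi=\diag(e^\varphi,e^{\ol\varphi})M$. The first row of $M-I$ has only negative Fourier modes and the second row only positive ones. Extend them to $\abs z>1$, holomorphically and antiholomorphically respectively, with limit zero at infinity. This defines $M$ and $\Psi$ for $\abs z\geq1$. Define $T_1,T_2$ by the limits in \eqref{Tcompact}.

\emph{Estimates.} Each $c_j(w)$ is explained by some $V\in\Bs$. By remark \ref{columns}, the $j$th column of $M(\cdot,w)$ is that of $Q_V$, and so is the corresponding coefficient $T_2(w)$ or $T_1(w)$. Hence \eqref{pointwise} and lemmas \ref{mainTerm} and \ref{errorTerm} give
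\begin{gather*}
\abs{T_2}\leq C(1+\abs w)^{-\min(s,3/2)},\qquad\abs{T_1-F^-_\tau\chi}\leq C\tau\beta_\chi^2,\\
\norm{M(\cdot,w)-I}_{L^4(\abs z>1)}\leq C(1+\abs w)^{-3/4}+C\beta_\chi .
\end{gather*}
The right-hand sides do not involve $V$. So $M-I\in L^4(\{\abs z>1\}\times\C)$, and as $\tau\to\infty$,
\begin{equation}\label{Tlimit}
\norm{T_2}_{L^2}\leq C,\qquad T_1\to\chi\ \text{ in }L^2(\C).
\end{equation}

\emph{The equation in $w$.} Since $\Gamma$ is a closed linear space, it contains $\db_wc_1$. The amplitude of this vector is \eqref{dbAmplitude}, so $\Pi\db_wc_1=(0,iT_2)$. Therefore $\db_wc_1=iT_2c_2$, and similarly $\p_wc_2=-iT_1c_1$. Written for $M$, these are identities between boundary values of bounded holomorphic or antiholomorphic functions in $\abs z>1$. So \eqref{dual} holds for $\abs z\geq1$.

\emph{Density.} We have $\Pi\p_w^lc_1=(h,0)$, where $h$ is a polynomial in $z$ of exact degree $l$. Likewise $\Pi\db_w^{\,l}c_2=(0,h')$, where $h'$ has exact degree $l$ in $\ol z$. For fixed $w$ these span a dense subspace of $Y$. Hence the vectors $c_1(w),c_2(w)$, $w\in\C$, span a dense subspace of $\Gamma$.

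\emph{Continuation into the disc.} By \eqref{Tlimit} and remark \ref{regular} we can fix $\tau$ so that $Q^*=(iT_2,-iT_1)$ is $\tau$-regular. Apply theorem \ref{transform} to $Q^*$, with $w$ as the variable and $z$ as the critical point. The phase is symmetric in $z$ and $w$. We obtain a matrix $\Psi^*(w,z)$ on $\C^2$ and a pair $Q=(p,r)=(Q^*)^*\in L^2$.

Let $\abs z>1$. By \eqref{dual}, the columns of the transpose $\Psi(z,\cdot)^t$ solve \eqref{dirac} in $w$ with coefficients $Q^*$. Their amplitudes form the matrix
\[
\begin{pmatrix}M_{11}&\ol EM_{21}\\EM_{12}&M_{22}\end{pmatrix},
\]
which is in $I+L^4(\C_w)$ for almost every $z$. Solutions with this normalization are unique, so $\Psi(z,w)=\Psi^*(w,z)^t$ almost everywhere in $\abs z>1$. Use this formula to extend $\Psi$ to all $z$. By \eqref{dual} for $\Psi^*$, the columns of the extension solve \eqref{dirac} in $z$ with coefficients $Q$.

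Outside the disc the first row of $\Psi$ is holomorphic and the second is antiholomorphic. So $p\Psi_{22}=r\Psi_{11}=0$ there. The functions $M_{jj}(z,\cdot)\in1+L^4$ do not vanish identically, and therefore $Q=0$ outside $\D$.

For almost every $w$, the columns of $\Psi(\cdot,w)$ are $L^4_{loc}$ solutions in the plane. They are then in $W^{1,4/3}_{loc}$, and their traces on $\p\D$ are $c_1(w)$ and $c_2(w)$. The space $\mathcal C(Q)$ is closed, by lemma \ref{planeBoundary} with a larger value of $\tau$. Continuity in $w$ and density give $\Gamma\subset\mathcal C(Q)$.

\emph{Identifying $p$.} Keep this $Q$ and let $\tau$ grow. By remark \ref{columns}, the function $T_1$ of $\Gamma$ equals that of $Q$ for all large $\tau$. It tends to $\chi$ by \eqref{Tlimit} and to $p$ by theorem \ref{transform}. So $p=\chi$, and $\Gamma\subset C_q$ with $q=-4r$. Equality holds because $\Pi$ is injective on $C_q$ and maps $\Gamma$ onto $Y$.
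\end{proof}

\begin{theorem}\label{planeMembership}
The potential $q$ of theorem \ref{planeExistence} belongs to $\Bs$.
\end{theorem}
\begin{proof}
Fix a Borel representative of $q$. Let $\mathcal S_N$ be the set of $(w_1,\dots,w_N)\in\D^N$ for which some $V\in\Bs$ agrees with $q$ at all the $w_j$. It is a Borel set, since $\Bs$ is compact. We show that it has full measure. Near a tuple of distinct points, the coefficients of $\prod(z-w_j)$ are holomorphic coordinates. By Fubini's theorem it is enough to fix a family of Morse phases and to prove that $(w_1(k),\dots,w_N(k))\in\mathcal S_N$ for almost every $k\in U$.

By lemmas \ref{mainTerm} and \ref{errorTerm} there is a sequence $\tau\to\infty$ along which, for almost every $k$,
\begin{equation}\label{goodk}
S_\tau a(k)\to0,\qquad\tau^{1/2}\beta_a(k)\to0\qquad\text{for }a=\ol z^{\,l}q,\quad0\leq l<N .
\end{equation}
Fix such a $k$. By the same lemmas, \eqref{goodk} holds uniformly for $a=\ol z^{\,l}V$, $V\in\Bs$. Also $E\to0$ weak-$*$ by stationary phase. So lemma \ref{carleman} bounds $(I-K)^{-1}$ uniformly for $Q_q$ and all $Q_V$ when $\tau$ is large.

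Take $c\in C_q$ with $\Pi c=(1,0)$, and let $V_\tau\in\Bs$ explain it. Let $V$ denote either $q$ or $V_\tau$, and let $m$ be the amplitude of the corresponding solution. Then $m_1=1+\Ca(\ol E\chi m_2)$ and $\norm{m_2}_{L^4}\leq C\beta_V$. Hence, for $0\leq l<N$,
\begin{align*}
\frac\tau\pi\int_\D EVm_1\ol z^{\,l}
&=\frac\tau\pi\int_\D EV\ol z^{\,l}-\frac\tau\pi\int_\D\Ca(EV\ol z^{\,l})\,\ol Em_2\\
&=\sum_{j=1}^N\frac{E(w_j)}{\abs{P'(w_j)}}\,\ol{w_j}^{\,l}\,V(w_j)+o(1).
\end{align*}
The left-hand side equals $-\frac{4\tau}\pi\int_\D\p(m_2\ol z^{\,l})$, which depends only on $c$. So it is the same for $q$ and for $V_\tau$. Inverting the Vandermonde matrix gives $V_\tau(w_j)\to q(w_j)$ for every $j$. Any limit point of $V_\tau$ in $\Bs$ shows that the tuple is in $\mathcal S_N$.

The case $N=2$ gives $\abs{q(w_1)-q(w_2)}\leq C\abs{w_1-w_2}^\alpha$ for almost every pair, with some $\alpha>0$. By mollification, $q$ has a continuous representative. For that representative $\mathcal S_N$ is closed in $\D^N$, so it is all of $\D^N$. Take a dense sequence of points and use the compactness of $\Bs$ once more.
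\end{proof}

\subsection{Finding the potential in higher dimensions}
\begin{theorem}\label{space}
Let $n\geq3$ and let $\Lambda$ be consistent with $\Bs$. Then $[\Gamma,C_q]=0$ for some $q\in\Bs$.
\end{theorem}
\begin{proof}
By lemmas \ref{cgo} and \ref{fredholm}, with $Y=\Hs$ and $Y'=L^2(\Om)$, we may take $W=\Gamma$ in lemma \ref{dbarLemma}. Let $\psi(\zeta)\in\Gamma$ be the resulting vectors. For each $\zeta$ choose $V_\zeta\in\Bs$ explaining $\psi(\zeta)$. No regularity in $\zeta$ is needed. Write $\widetilde V(\xi)=\int Ve^{\xi\cdot x}dx$. If $\zeta_2\in\Ns$ and $\Re(\zeta+\zeta_2)$ stays bounded, then lemma \ref{cgo} gives
\begin{equation}\label{born}
-[\psi(\zeta),e_{\zeta_2}]=\widetilde V_\zeta(\zeta+\zeta_2)+O(1/\abs\zeta).
\end{equation}

\emph{A holomorphic limit.} Let $Z=\{(\theta,\xi)\mid\theta\in\Ns\setminus\{0\},\ \theta\cdot\xi=0\}$. This is a holomorphic vector bundle over the connected manifold $\Ns\setminus\{0\}$. Near a point $(\theta_0,\xi_0)$ of $Z$, and for large $t$, put
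\begin{equation}\label{partner}
\zeta_2=-t\theta+\xi+\frac{\xi\cdot\xi}{2\,\ol{\theta_0}\cdot(t\theta-\xi)}\,\ol{\theta_0}.
\end{equation}
This vector is null and holomorphic in $(\theta,\xi)$, and $t\theta+\zeta_2=\xi+O(1/t)$. By \eqref{born}, the function $-[\psi(t\theta),e_{\zeta_2}]$ is locally bounded and equals $\widetilde V_{t\theta}(\xi)+O(1/t)$. By lemma \ref{dbarLemma}(a) and \eqref{born}, its $\db$-derivatives in local coordinates of $Z$ are $O(1/t)$. The Cauchy-Pompeiu formula in each coordinate makes these functions locally equicontinuous. So there are a sequence $t_j\to\infty$ and a holomorphic function $H$ on $Z$ with
\begin{equation}\label{Hlimit}
\widetilde V_{t_j\theta}(\xi)\to H(\theta,\xi)\qquad\text{locally uniformly on }Z .
\end{equation}
The function $\lambda\mapsto H(\lambda\theta,\xi)$ is bounded on $\C\setminus\{0\}$, hence constant.

\emph{Choosing $q$.} Fix a real unit vector $\omega$. Let $\theta_l=\omega+i\kappa_l$, $1\leq l\leq N$, where the $\kappa_l$ are distinct real unit vectors orthogonal to $\omega$. The vector $c=\sum_l\psi(t_j\theta_l)$ lies in $\Gamma$, so it is explained by one potential $V^j\in\Bs$. All the $t_j\theta_l$ have the same real part $y$, and $\Pi_yc=\sum_le_{t_j\theta_l}$. By lemma \ref{cgo} the corresponding solution is $\sum_le_{t_j\theta_l}(1+O(1/t_j))$.

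Fix $l$ and $\xi$ with $\theta_l\cdot\xi=0$, and pair $c$ with $e_{\zeta_2}$, where $\zeta_2$ is given by \eqref{partner} with $\theta=\theta_0=\theta_l$ and $t=t_j$. The terms with index $l'\neq l$ contain the factor $e^{it_j(\kappa_{l'}-\kappa_l)\cdot x}$. They tend to zero by the Riemann-Lebesgue lemma, which is uniform on the compact set $\Bs$. Computing the pairing first with $V^j$, and then term by term with \eqref{born}, we get
\[
-[c,e_{\zeta_2}]=\widetilde{V^j}(\xi)+o(1)=\widetilde V_{t_j\theta_l}(\xi)+o(1).
\]
So any limit point $V\in\Bs$ of the $V^j$ satisfies $\widetilde V(\xi)=H(\theta_l,\xi)$ for all $l$ and all $\xi$ with $\theta_l\cdot\xi=0$. Let the $\kappa_l$ run through a dense sequence. By compactness there is $q\in\Bs$ such that $H(\theta,\xi)=\widetilde q(\xi)$ whenever $\theta=\lambda(\omega+i\kappa)$, with $\lambda\in\C\setminus\{0\}$ and $\kappa$ a real unit vector orthogonal to $\omega$.

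If $\kappa$ is allowed to be complex, with $\kappa\cdot\omega=0$ and $\kappa\cdot\kappa=1$, then $(\lambda,\kappa)$ are holomorphic coordinates on the open set $\theta\cdot\omega\neq0$. The real sphere is a set of uniqueness in this complex sphere. Therefore $H(\theta,\xi)=\widetilde q(\xi)$ on all of $Z$.

\emph{Comparison.} Let $\psi^q(\zeta)$ be the vectors of lemma \ref{dbarLemma} for $W=C_q$, and put
\[
B(\zeta_1,\zeta_2)=[\psi(\zeta_1),\psi^q(\zeta_2)].
\]
We check the assumptions of theorem \ref{liouville} for a large $\rho\geq\rho_0$. By \eqref{aless},
\[
B(\zeta_1,\zeta_2)=\int_\Om(q-V_{\zeta_1})\,e^{(\zeta_1+\zeta_2)\cdot x}\,\mu_1\mu_2\,dx,\qquad\mu_i=1+O(1/\abs{\zeta_i}),
\]
which gives (i). Condition (ii) is lemma \ref{dbarLemma}(a) in each variable, because replacing $\zeta_i$ by a point of $\Sigma_{\Re\zeta_i}$ changes neither $\abs{\zeta_i}$ nor $\Re\xi$. For (iii), let $\theta^j=\zeta^j/t_j$. Then $\theta^j\cdot\xi=\xi\cdot\xi/(2t_j)$, so there are $\xi^j\to\xi$ with $(\theta^j,\xi^j)\in Z$. By \eqref{Hlimit},
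\[
B(\zeta^j,\xi-\zeta^j)=\widetilde q(\xi^j)-\widetilde V_{t_j\theta^j}(\xi^j)+o(1)\to0 .
\]
Hence $B=0$ on $\Ns_\rho\times\Ns_\rho$. Lemma \ref{dbarLemma}(b) gives $[\Gamma,C_q]=0$.
\end{proof}

\subsection{The range of the forward map}
We can now prove the theorem of the introduction.

\begin{theorem}\label{main}
Let $n\geq2$. An operator $\Lambda$ is consistent with $\Bs$ if and only if $\Lambda=\Lambda_q$ for some $q\in\Bs$ with a well-posed Dirichlet problem.
\end{theorem}
\begin{proof}
If $\Lambda=\Lambda_q$, then $q$ explains every pair. Conversely, let $\Lambda$ be consistent with $\Bs$. For $n\geq3$ use theorem \ref{space} and lemma \ref{orthogonal}.

If $n=2$, then $\Om$ is simply connected. A Riemann map $\kappa:\D\to\Om$ extends to a smooth diffeomorphism between neighborhoods of the closures. It replaces $V$ by $\abs{\kappa'}^2V\circ\kappa$ and multiplies normal derivatives by $\abs{\kappa'}$. This preserves the assumptions on $\Bs$ and $\Lambda$, so we may take $\Om=\D$. Theorems \ref{planeExistence} and \ref{planeMembership} give $\Gamma=C_q$ with $q\in\Bs$. Then $[\Gamma,C_q]=0$ by \eqref{aless}, and lemma \ref{orthogonal} applies.
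\end{proof}

Below, all potentials are in $H^s(\R^n)$ and supported in $\ol\Om$. Such a potential is determined by its Dirichlet-Neumann map, by \cite{B} for $n=2$ and by \cite{SU,N88} for $n\geq3$.

\begin{corollary}
A bounded linear operator $\Lambda$ is the Dirichlet-Neumann map of a potential $q$ if and only if \eqref{supinf} holds. The supremum is then $\norm q_{H^s}$.
\end{corollary}
\begin{proof}
If $\Lambda=\Lambda_q$, the supremum is at most $\norm q_{H^s}$. If it is less than $M$, apply theorem \ref{main} to the closed ball of radius $M$. This ball is closed under uniform convergence, by weak compactness.
\end{proof}

\begin{corollary}
Let $\mathcal G$ be a set of positive conductivities, closed under uniform convergence, such that the functions $\log\gamma$ are supported in $\ol\Om$ and bounded in $H^{s+2}(\R^n)$. A bounded linear operator $\Lambda$ is the Dirichlet-Neumann map of some $\gamma\in\mathcal G$ if and only if for every $f$ there is $\gamma_f\in\mathcal G$ with $\Lambda f=\Lambda_{\gamma_f}f$.
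\end{corollary}
\begin{proof}
The set $\mathcal G$ is compact in $C^2$. So the potentials $-\gamma^{-1/2}\Delta\gamma^{1/2}$ form a set $\Bs$ as in theorem \ref{main}. They have the same Dirichlet-Neumann maps as the conductivities, since $\gamma=1$ and $\nabla\gamma=0$ on $\p\Om$.
\end{proof}

\begin{corollary}
Let $q$ have a well-posed Dirichlet problem, and let $M,\epsilon>0$. There is a single $f$ such that every $V$ with $\norm V_{H^s}\leq M$ which explains $(f,\Lambda_qf)$ satisfies $\norm{V-q}_{L^\infty}<\epsilon$.
\end{corollary}
\begin{proof}
Otherwise $\Lambda_q$ is consistent with $\{V\mid\norm V_{H^s}\leq M,\ \norm{V-q}_{L^\infty}\geq\epsilon\}$. It is then the Dirichlet-Neumann map of a potential other than $q$.
\end{proof}

The characterization also survives errors and finitely many tests.

\begin{corollary}
Let $f_1,f_2,\dots$ be dense in $H^{3/2}(\p\Om)$, and let $A,\epsilon>0$. There is $N$ with the following property. Suppose that $\norm\Lambda\leq A$, and that each of the pairs $(f_j,\Lambda f_j)$, $j\leq N$, is within $1/N$ in $X$ of a pair explained by $\Bs$. Then $\norm{\Lambda-\Lambda_q}_{H^2(\p\Om)\to L^2(\p\Om)}<\epsilon$ for some $q\in\Bs$.
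\end{corollary}
\begin{proof}
Solutions for potentials in $\Bs$ satisfy $\norm u_{H^2}\leq C\norm c_X$ uniformly, by lemma \ref{planeBoundary} or \ref{cgo} and elliptic regularity. Since $\Bs$ is compact, a weak limit of explained pairs is explained. Suppose that there is a counterexample $\Lambda^N$ for every $N$. A subsequence converges to some $\Lambda$ in the weak operator topology, and hence in the norm of the statement. All the pairs $(f_j,\Lambda f_j)$ are explained, so $\Lambda$ is consistent with $\Bs$ by density. Theorem \ref{main} gives a contradiction.
\end{proof}

\section{Future work}

\subsection{Less smoothness}
We do not know whether $s>n/2$ is necessary. In the plane, lemma \ref{mainTerm} fails for $s<1$, because a small multiple of $\ol E$ can change $F_\tau^+V(w)$ by a fixed amount. This suggests that $s=1$ is a real threshold there, but we have no counterexample to the theorem. Our potentials also vanish on the boundary, which we expect to be a technical restriction.

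\subsection{Real measurements and partial data}
The proof uses complex boundary values even when all the potentials are real. One measurement thus means two real ones fitted by the same potential. It would be interesting to know whether real $f$ suffice. The same question of consistency can be asked for data on a part of the boundary, where our solutions are not available.

\section{Calculations}

\begin{lemmaSect}\label{cutoff}
Let $D\subset\C$ be a disc, $Z$ a finite set and $d=\operatorname{dist}(\cdot,Z)$. Let $\Phi$ be a polynomial with $\abs{\Phi'}\geq cd$ and $\abs{\Phi''}\leq1/c$ in $D$. If $a$ is supported in $D$ and $\tau\geq1$, then
\[
\beta_a\leq C\tau^{-3/4}(\norm a_{H^1}+\norm a_{L^\infty}),
\]
where $C$ depends only on $D$, $c$ and the number of points of $Z$.
\end{lemmaSect}
\begin{proof}
By conjugating and changing the sign of $\Phi$, it is enough to estimate $\Ca(Ea)$. Let $\norm a_{H^1}+\norm a_{L^\infty}=1$ and $\epsilon=\tau^{-1/2}$. Take $0\leq\eta\leq1$ with $\eta=1$ for $d\leq\epsilon$, $\eta=0$ for $d\geq2\epsilon$ and $\abs{\nabla\eta}\leq1/\epsilon$. Put $h=(1-\eta)a/(i\tau\ol{\Phi'})$. Then
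\[
\Ca(Ea)=\Ca(\eta Ea)+Eh-\Ca(E\db h).
\]
We have $\norm{\eta a}_{L^{4/3}}\leq C\epsilon^{3/2}$, and
\[
\abs h\leq\frac C{\tau(d+\epsilon)},\qquad\abs{\db h}\leq\frac{C\abs{\nabla a}}{\tau(d+\epsilon)}+\frac C{\tau(d+\epsilon)^2}.
\]
Since $\norm{(d+\epsilon)^{-1}}_{L^4}+\norm{(d+\epsilon)^{-2}}_{L^{4/3}}\leq C\epsilon^{-1/2}$, all three terms are $O(\tau^{-3/4})$ in $L^4$.
\end{proof}

\begin{lemmaSect}\label{sphere}
Let $n\geq3$, let $\Sigma\subset\R^n$ be a sphere of dimension $n-2$, and let $a\in H^s(\R^n)$ be supported in $\ol\Om$. Then its Fourier transform satisfies $\int_\Sigma\abs k\abs{\widehat a(k)}\,d\sigma\leq C\norm a_{H^s}$, with $C$ independent of $\Sigma$.
\end{lemmaSect}
\begin{proof}
A ball of radius $r$ meets $\Sigma$ in measure at most $Cr^{n-2}$. So $\int_\Sigma\langle k-k'\rangle^{-b}d\sigma(k)\leq C_b$ for all $k'$ and $b>n-2$. Write $a=\eta a$ with a fixed test function $\eta$. The Cauchy-Schwarz inequality gives
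\[
\langle k\rangle^{2s}\abs{\widehat a(k)}^2\leq C\int\langle k-k'\rangle^{-n-1}\langle k'\rangle^{2s}\abs{\widehat a(k')}^2dk' .
\]
Hence $\int_\Sigma\langle k\rangle^{2s}\abs{\widehat a}^2d\sigma\leq C\norm a_{H^s}^2$. Use the Cauchy-Schwarz inequality again, with $b=2s-2>n-2$.
\end{proof}

\begin{lemmaSect}\label{runge}
Let $n\geq3$ and $\rho>0$. The functions $e_\zeta$, $\zeta\in\Ns_\rho$, span a dense subspace of $\Hs$.
\end{lemmaSect}
\begin{proof}
A functional on $\Hs$ extends to a distribution $\ell\in H^{-2}(\R^n)$ supported in $\ol\Om$. Suppose that it vanishes on these exponentials. The entire function $\lambda\mapsto\ell(e_{\lambda\zeta})$ is then zero, so $\ell$ vanishes on all $(\zeta\cdot x)^m$, $\zeta\in\Ns$. These span the harmonic polynomials. Hence the Newtonian potential $v\in L^2_{loc}$ of $\ell$ vanishes near infinity, and so in the connected set $\R^n\setminus\ol\Om$. For $h\in\Hs$, extended to $H^2(\R^n)$, we get $\ell(h)=\int_\Om v\Delta h=0$.
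\end{proof}

\begin{lemmaSect}\label{curves}
Let $n\geq3$ and $\zeta_1,\zeta_2\in\Ns\setminus\{0\}$.
\begin{enumerate}[(a)]
\item If $e$ is a real unit vector with $e\cdot\zeta_2=0$, then
\begin{equation}\label{disc}
\zeta_2(\lambda)=\zeta_2+\sqrt2\,\lambda\abs{\zeta_2}e-\lambda^2\ol{\zeta_2}
\end{equation}
is null, and $\abs{\zeta_2(\lambda)}=(1+\abs\lambda^2)\abs{\zeta_2}$.
\item One can choose $e$ so that $\abs{\zeta_1\cdot\zeta_2(\lambda)}\geq b_n\abs{\zeta_1}\abs{\zeta_2}$ on at least half of the unit circle. Here $0<b_n\leq1$ depends only on $n$.
\item If $\zeta_1\cdot\zeta_2\neq0$ and $\xi=\zeta_1+\zeta_2$, there are $\theta_\pm\in\Ns\setminus\{0\}$ such that
\begin{equation}\label{conic}
\zeta_1(\lambda)=\tfrac12\xi+\lambda\theta_++\lambda^{-1}\theta_-,\qquad\zeta_2(\lambda)=\xi-\zeta_1(\lambda)
\end{equation}
are null and equal $\zeta_1,\zeta_2$ at $\lambda=1$. Both have length at least $\abs{\zeta_1\cdot\zeta_2}/\abs\xi$ for all $\lambda\neq0$.
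\end{enumerate}
\end{lemmaSect}
\begin{proof}
The vectors $\zeta_2$, $e$ and $\ol{\zeta_2}$ are orthogonal in the Hermitian sense, and (a) is a direct calculation.

Complete $\zeta_2/\abs{\zeta_2}$ and $\ol{\zeta_2}/\abs{\zeta_2}$ to a Hermitian orthonormal basis by real vectors. One of the $n$ components of $\zeta_1$ has modulus at least $\abs{\zeta_1}/\sqrt n$. So $e$ can be chosen such that the polynomial $\zeta_1\cdot\zeta_2(\lambda)$ has a coefficient of modulus at least $\abs{\zeta_1}\abs{\zeta_2}/\sqrt n$. Write it as $a\prod(\lambda-\lambda_j)$, with at most two factors. Every coefficient is bounded by $\abs a\prod(1+\abs{\lambda_j})$. Outside a quarter of the unit circle, $\abs{\lambda-\lambda_j}\geq c(1+\abs{\lambda_j})$ with an absolute constant $c$. This gives (b).

For (c) let $v=(\zeta_1-\zeta_2)/2$. Then $v\cdot\xi=0$ and $v\cdot v=-\xi\cdot\xi/4\neq0$. The bilinear form is nondegenerate on the orthogonal complement of $v$ and $\xi$, which has dimension $n-2\geq1$. Take $v'$ in it with $v'\cdot v'=v\cdot v$, and put $\theta_\pm=(v\pm iv')/2$. Then \eqref{conic} is a pair of null vectors, and $\zeta_i(\lambda)\cdot\xi=\xi\cdot\xi/2=\zeta_1\cdot\zeta_2$ gives the lower bound.
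\end{proof}

\begin{lemmaSect}\label{length}
Let $\zeta(\lambda)=\sum_{l=-1}^2a_l\lambda^l$ with $a_l\in\C^n$, and let $\rho>0$. Then, for every $\lambda_0\in\C$,
\[
\int_{\{\abs{\zeta(\lambda)}\geq\rho\}}\frac{\abs{\zeta'(\lambda)}}{\abs{\zeta(\lambda)}^2}\,\frac{dm(\lambda)}{\abs{\lambda-\lambda_0}}\leq\frac{C_n}\rho .
\]
\end{lemmaSect}
\begin{proof}
Use polar coordinates around $\lambda_0$. Along each ray the integral becomes $\int\abs\zeta^{-2}\abs{d\zeta}$ over the part of the image with $\abs\zeta\geq\rho$. Each real coordinate of $\zeta$ is a rational function of bounded degree on the ray. It is constant or takes each value a bounded number of times. So the part of the image in $\abs\zeta\leq2^{j+1}\rho$ has length at most $C_n2^j\rho$, counted with multiplicity. Summing over the shells $2^j\rho\leq\abs\zeta\leq2^{j+1}\rho$, $j\geq0$, gives the claim.
\end{proof}

\end{document}
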